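# The fixed points of the bead chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bead chain of Najnudel and Virág gives independent weights to the points of a configuration on $\mathbb R$, and replaces the configuration by a level set of its weighted Stieltjes transform. For Gamma weights of shape $\beta/2$, with any $\beta>0$, we prove that the fixed points are exactly the $\mathrm{Sine}_\beta$ processes of random intensity. This answers a question of Chen, Garban and Shekhar. We assume no translation invariance, no asymptotic density and no integrability. More generally, for every non-constant positive weight with finite moments, we find all the fixed points and the basin of attraction of each non-empty extremal one.

## 1. Introduction

### 1.1. Context

Liggett [Lig78] classified the point processes that are preserved when their particles move independently. Biskup and Louidor [BL16] used his theorem to identify the extremes of the planar Gaussian free field. Chen, Garban and Shekhar [CGS23] solved the same classification problem for branching Brownian motion with critical drift, among processes with a top particle. The basins of attraction were described in [CGS24], and the top particle assumption was removed in [CCSZ26].

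In these models, distinct initial particles have independent futures. The last question of [CGS23] (Question 6) concerns a model in which every particle interacts with all the others. Najnudel and Virág [NV21] built a Markov chain on infinite configurations which describes the bulk eigenvalues of successive minors of Gaussian ensembles. It preserves the $\mathrm{Sine}_\beta$ process of [VV09], and the question is whether it has other fixed points. We answer it, and we also treat general weights, for which we know of no earlier construction of a non-empty fixed point.

### 1.2. The bead chain and its invariant measures

Let $\gamma$ be a random variable such that
$$\gamma>0,\qquad \mathbb E\gamma=1,\qquad \sigma^2:=\operatorname{Var}\gamma>0,\qquad \mathbb E\gamma^r<\infty\ \text{ for all } r\ge1. \tag{W}$$
Let $\mathcal L$ be the set of point measures $\theta=\sum_j\delta_{\lambda_j}$ with $\sum_j(1+\lambda_j^2)^{-1}<\infty$ for which
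$$m_\theta(z):=\lim_{R\to\infty}\sum_{|\lambda_j|\le R}\frac1{\lambda_j-z}$$
exists on the upper half-plane $\mathbb H$. Fix a *level* $h\in\mathbb R$. In one step of the chain, we draw independent copies $\gamma_j$ of $\gamma$ and replace the particles by the real solutions $x$ of
$$\lim_{R\to\infty}\sum_{|\lambda_j|\le R}\frac{\gamma_j}{\lambda_j-x}=h. \tag{1.1}$$
A particle of multiplicity $k$ also leaves $k-1$ copies of itself behind, and the empty configuration stays empty. A *fixed point* is a law preserved by this step.

The *$\beta$-bead chain* is the case where $\gamma$ has the Gamma law of shape $\beta/2$ and mean one. It is defined in [NV21] on a subset of $\mathcal L$, with weights of mean two, which only rescales $h$. Section 6 of that paper proves that $\mathrm{Sine}_\beta$ is a fixed point for every $h$. A dilation only changes $h$, so the same holds for $\mathrm{Sine}_\beta$ of any intensity.

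The chain extends to a larger space, in which the level is part of the state. Let $\mathcal M$ be the set of functions on $\mathbb H$ of the form
$$M(z)=b+\sum_j\Big(\frac1{\lambda_j-z}-\frac{\lambda_j}{1+\lambda_j^2}\Big),\qquad b\in\mathbb R,\quad \lambda_j\in\mathbb R,\quad\sum_j\frac1{1+\lambda_j^2}<\infty,$$
with the topology of locally uniform convergence. The $\lambda_j$ are the *particles* of $M$, and we write $\theta_M=\sum_j\delta_{\lambda_j}$. One step $M\mapsto M^+$ is defined by
$$N(z)=\sum_j\frac{\gamma_j-1}{\lambda_j-z},\qquad S=M+N,\qquad M^+=M-\frac{S'}S, \tag{1.2}$$
with $M^+=M$ if $M$ is constant. We check in Section 2.2 that $\theta\mapsto m_\theta-h$ turns (1.1) into (1.2).

### 1.3. Main results

**Theorem 1.1.** *Let $\beta>0$ and $h\in\mathbb R$. A point process $\theta$ with values in $\mathcal L$ is a fixed point of the $\beta$-bead chain at level $h$ if and only if there is a random variable $\rho\in[0,\infty)$ such that, given $\rho$, the process $\theta$ is $\mathrm{Sine}_\beta$ with intensity $\rho$.*

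Intensity zero means the empty configuration. Theorem 1.1 is a consequence of the following classification.

**Theorem 1.2.** *Assume (W). There are probability measures $\nu_w$ on $\mathcal M$, indexed by $w\in\mathbb H\cup\mathbb R$, such that the fixed points of (1.2) are exactly the mixtures $\int\nu_w\,\kappa(dw)$.*

1. *For real $w$, $\nu_w$ is the Dirac mass at the constant function $w$.*
2. *For $w\in\mathbb H$, $\nu_w$ is translation invariant. Almost surely under $\nu_w$, we have $M(iy)\to w$ as $y\to\infty$, the particles have density $\operatorname{Im}w/\pi$, and $M=\operatorname{Re}w+m_{\theta_M}$.*

We call $w$ the *slope*. The mixing measure $\kappa$ is the law of $\lim_{y\to\infty}M(iy)$, so it is unique.

**Theorem 1.3.** *Assume (W), let $w\in\mathbb H$, and let $M_0$ be any random element of $\mathcal M$. Then $M_n$ converges in law to $\nu_w$ if and only if $M_0(iy)\to w$ in probability as $y\to\infty$.*

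*Remark 1.* A state in $\mathcal M$ may be bounded on one side, or have a density that vanishes, blows up or oscillates at infinity. Theorem 1.2 says that invariance in time alone rules out all such behaviour, except for the empty configuration.

*Remark 2.* The condition $\sigma>0$ is needed. Write $M=-f'/f$ with $f$ real entire. If $\gamma\equiv1$, the step is $f\mapsto -f'$. The functions $e^{-bz}\sin(\pi\rho z+\varphi)$ then give, for suitable $b$, fixed points which are not translation invariant.

### 1.4. Links to other works

1. For $\beta=2$ the stationary chain is the bead process of Boutillier [Bou09]. Convergence to bead processes was proved for uniform Gelfand–Tsetlin patterns in [Met13] and for minors of Wigner matrices in [Hua22]. The case $\gamma\equiv1$ is studied in [FR05, PS17].

2. $\mathrm{Sine}_\beta$ has several static characterizations. Among translation invariant processes, it is the unique minimizer of the free energy [EHL21] and the unique solution of the DLR equations in the class considered in [Ass26]. For rational $\beta$, it is characterized by its loop equations, under assumptions on the Stieltjes transform [BH26]. These results rest on the log-gas structure. A fixed point is not known in advance to have this structure, and we do not use them.

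3. Section 4 adapts several ideas from the study of Dyson Brownian motion. These are local laws along characteristics [HL19], interpolation between two initial conditions [LSY19], decay of oscillations for the linearized flow [EY15], and a weighted Stieltjes transform as an observable for that flow [Bo22]. The use of mesoscopic fluctuations to remove an unknown shift comes from [BEYY16]. Those works start from quantitative information on the density of particles. Here it must be extracted from invariance, which is the purpose of Section 3.

### 1.5. Heuristic ideas and sketch of proof

The proofs in [Lig78, CGS23] factorize a Laplace functional over the initial particles. No such factorization is available here, and we use complex analysis instead.

Far from the real axis the noise $N$ is small, and (1.2) reads $M^+(z)\approx M(z-1/M(z))$. So $M$ is nearly constant along *characteristics*, which move with velocity $1/M$ and descend towards $\mathbb R$.

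The first task is to show that an ergodic fixed point has a slope. We follow a characteristic backwards in time. If it starts from a good point, its errors are summable, and the value it carries converges. Invariance provides good points through two conservation laws: the mean of $S'/S$ vanishes, and the mean current of particles is the same everywhere.

The second task is to show that the slope determines the law. We run two copies with the same weights. The displacement between them evolves by a stochastic matrix, whose entries dominate a product of two Poisson kernels. This gives a Poincaré inequality, so the displacement becomes locally constant. The constant is read off from one angle, the *phase*. The noise makes the phase uniform, so the two copies can be coupled to make the constant vanish.

**Organization of the paper.** Section 2 collects estimates on the chain. Section 3 proves Theorems 1.1 and 1.2, up to a uniqueness statement which is proved in Section 4. Section 5 treats basins of attraction, and Section 6 lists some questions.

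## 2. Preliminaries

We write $y=\operatorname{Im}z$ when no confusion can arise, and
$$p_z(\lambda)=\operatorname{Im}\frac1{\lambda-z}=\frac y{|\lambda-z|^2},\qquad\text{so that}\qquad\operatorname{Im}M(z)=\sum_jp_z(\lambda_j).$$
The step from $M_n$ to $M_{n+1}$ uses the functions $N_n$ and $S_n$, and $\mathcal F_n$ is the past up to time $n$. A quantity is $O(y^{-\infty})$ if it is $O(y^{-r})$ for every $r$. Constants $C$ may depend on the law of $\gamma$, and on $w$ once a slope is fixed.

### 2.1. Herglotz functions

Let $F:\mathbb H\to\mathbb H\cup\mathbb R$ be holomorphic. By the Schwarz–Pick and Harnack inequalities, for $|\zeta-z|\le0.9y$,
$$|F'(z)|\le\frac{\operatorname{Im}F(z)}y,\qquad \operatorname{Im}F(\zeta)+y|F'(\zeta)|+y^2|F''(\zeta)|\le C\operatorname{Im}F(z). \tag{2.1}$$
Hence a family of such functions which is bounded at one point is normal. For a random $F$ and a fixed $\zeta\in\mathbb H$, Vitali's theorem along almost surely convergent subsequences gives
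$$F(t\zeta)\to w\text{ in probability}\quad\Longrightarrow\quad F(t\,\cdot)\to w\text{ locally uniformly in probability}, \tag{2.2}$$
as $t\to\infty$. By (2.1), it is enough to know the left side for integer $t$.

### 2.2. One step of the chain

The series defining $N$ has independent centred terms with summable variances, so it converges almost surely. Put
$$N^*(z)=\sup_{|\zeta-z|\le3y/4}\big(|N(\zeta)|+\operatorname{Im}\zeta\,|N'(\zeta)|\big).$$
We have $\sum_j|\lambda_j-z|^{-2}=\operatorname{Im}M(z)/y$. The Marcinkiewicz–Zygmund inequality, Cauchy's formula and (2.1) therefore give, conditionally on $M$,
$$\|N^*(z)\|_{L^r}\le C_r\big(\operatorname{Im}M(z)/y\big)^{1/2},\qquad r\ge2. \tag{2.3}$$

Let $M$ be non-constant. Then $S$ is meromorphic and maps $\mathbb H$ to $\mathbb H$. It increases from $-\infty$ to $+\infty$ between consecutive particles. Set $\xi=\mathbf 1_{\{S<0\}}$ on $\mathbb R$. The Herglotz representation of $\log S$ gives
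$$\arg S(z)=\int\xi(x)p_z(x)\,dx,\qquad\frac{S'(z)}{S(z)}=\int\frac{\xi(x)\,dx}{(x-z)^2}. \tag{2.4}$$
Each component of $\{S<0\}$ runs from a particle $\lambda$ to a zero $\mu$ of $S$, with possibly an infinite endpoint. It contributes $(\lambda-z)^{-1}-(\mu-z)^{-1}$ to $S'/S$. So $M^+\in\mathcal M$, and its particles are the zeros of $S$, together with the copies left behind by multiple particles. For almost all $x<x'$,
$$\theta_{M^+}((x,x'))-\theta_M((x,x'))=\xi(x)-\xi(x'). \tag{2.5}$$
Moreover, by (2.1),
$$|M^+(z)-M(z)|\le\frac{\operatorname{Im}S(z)}{y|S(z)|}\le\frac1y. \tag{2.6}$$

Suppose that $M=m_\theta-h$ with $\theta\in\mathcal L$. Listing the particles by increasing modulus shows that $S+h$ is the left side of (1.1). Truncating the second integral in (2.4) to $[-R,R]$ shows that the new configuration $\theta^+$ lies in $\mathcal L$, and that $M^+=m_{\theta^+}-h$. So the two descriptions of the chain agree.

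**Lemma 2.1.** *Let $v=M(z)$, $k=y|v|$ and $e=|N(z)|+y|N'(z)|$. If $k\ge2$ and $e\le|v|/2$, then*
$$|M^+(z)-M(z-1/v)|\le C\big(e/k+|v|/k^2\big).$$

*Proof.* By (2.1), $M(z-1/v)=v-M'(z)/v+O(|v|/k^2)$. Also $S'/S-M'/M=(N'-NM'/M)/S$, which has modulus at most $2e/k$ at $z$. ∎

**Lemma 2.2.** *If $M^{(k)}\to M$ in $\mathcal M$ and $M$ is not constant, then $(M^{(k)})^+\to M^+$ in law.*

*Proof.* The particles converge vaguely, and we give the same weights to corresponding particles in $[-R,R]$. The other particles of $M^{(k)}$ satisfy $\sum\lambda_j^{-2}\le2\operatorname{Im}M^{(k)}(iR)/R$. This tends to zero as $k\to\infty$ and then $R\to\infty$, so their contribution to the noise is small in $L^2$. Hence $S^{(k)}\to S$ locally uniformly in law, and $S$ does not vanish on $\mathbb H$. ∎

### 2.3. Forward characteristics

Fix $w\in\mathbb H$, and put
$$c=\operatorname{Im}(-1/w)>0,\qquad\rho=\operatorname{Im}w/\pi,\qquad\Delta(M,z)=\sup_{|\zeta-z|\le y/2}|M(\zeta)-w|.$$
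A *characteristic* is a sequence $z_n=z_0+n/w$. Its height is $y_n=y_0-cn$. Define the events
$$\mathcal G_n=\{N_m^*(z_m)\le y_m^{-0.49}\text{ for all }0\le m<n\}.$$

**Lemma 2.3.** *There are $\varepsilon_0,y_*>0$ with the following property. Suppose that $\Delta(M_0,z_0)\le\varepsilon_0$ and $y_T\ge y_*$. Then for $n\le T$, on $\mathcal G_n$,*
$$\Delta(M_n,z_n)\le\Delta(M_0,z_0)+y_n^{-0.48},\qquad\mathbb P(\mathcal G_{n+1}^c\mid\mathcal F_n)=O(y_n^{-\infty}).$$
*In particular $\mathbb P(\mathcal G_T^c)=O(y_T^{-\infty})$.*

*Proof.* The second bound follows from the first and (2.3). For the first, assume inductively that $\Delta(M_n,z_n)\le2\varepsilon_0$, and let $|\zeta-z_{n+1}|\le y_{n+1}/2$. By (2.1), $|M_n(\zeta)-w|\le2\varepsilon_0+C/y_n$. For suitable $\varepsilon_0$ and $y_*$, this gives $|1/M_n(\zeta)-1/w|\le c/2$, and so
$$|\zeta-1/M_n(\zeta)-z_n|\le y_{n+1}/2+c/2=y_n/2.$$
On $\mathcal G_{n+1}$, Lemma 2.1 at $\zeta$ now gives $\Delta(M_{n+1},z_{n+1})\le\Delta(M_n,z_n)+Cy_n^{-1.49}$. These errors sum to at most $y_{n+1}^{-0.48}$ when $y_*$ is large. ∎

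We record a consequence of Cauchy's estimate. If $\Delta(M_n,z_n)\le2y_n^{-0.48}$ and $N_n^*(z_n)\le y_n^{-0.49}$, then at $z=z_{n+1}$,
$$|M_n(z)-w|+|S_n(z)-w|+y|M_n'(z)|+y|S_n'(z)|\le Cy^{-0.48}. \tag{2.7}$$

**Definition 2.4.** A chain $(M_n)_{n\le0}$ evolving by (1.2) is *$w$-flat* if
$$\mathbb P\big(\Delta(M_n,z)>2y^{-0.48}\big)=O(y^{-\infty})$$
as $y\to\infty$, uniformly in $n\le0$ and in $\operatorname{Re}z$.

**Lemma 2.5.** *For each $T$, consider a chain whose initial state may depend on $T$. Suppose that $M_0(T\,\cdot)\to w$ locally uniformly in probability as $T\to\infty$. Then the processes $(M_{T+n})_{n\le0}$ are tight, and every limit is a $w$-flat chain.*

*Proof.* Fix $n\le0$ and $z$ with $y\ge y_*$. The characteristic which is at $z$ at time $T+n$ starts from $z_0=z-(T+n)/w$, and $\Delta(M_0,z_0)\to0$ in probability. Lemma 2.3 gives the bound of Definition 2.4 in the limit. By (2.1), it also gives tightness among Herglotz functions.

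A limit has an integer-valued Herglotz measure, and tends to $w$ in probability along the imaginary axis. So it has no linear term, lies in $\mathcal M$, and has infinitely many particles. By Lemma 2.2 the limiting process evolves by (1.2). ∎

## 3. Characterization of the fixed points

### 3.1. Two key propositions

**Proposition 3.1.** *Let $\nu$ be an ergodic fixed point which is not the Dirac mass at a constant. Then there is $w\in\mathbb H$ such that $M(iy)\to w$ in $\nu$-probability.*

**Proposition 3.2.** *For $w\in\mathbb H$, all $w$-flat chains have the same law at time $0$. Almost surely under this law, the particles can be listed so that $\lambda_j=j/\rho+O(1+|j|^{0.1})$ for $j\in\mathbb Z$. Moreover $M=\operatorname{Re}w+m_{\theta_M}$ and $M(iy)\to w$.*

### 3.2. Proof of Theorems 1.1 and 1.2 given the propositions

*Proof of Theorem 1.2.* Apply Lemma 2.5 to $M_0(z)=\operatorname{Re}w-\pi\rho\cot(\pi\rho z)$. This shows that a $w$-flat chain exists. Let $\nu_w$ be its law at time $0$. Shifting a flat chain back by one step, or translating it in space, gives another flat chain. By Proposition 3.2, $\nu_w$ is therefore a translation invariant fixed point with the stated almost sure properties.

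Lemma 2.5, Proposition 3.2 and (2.2) also show that
$$M_0(iy)\to w\text{ in probability}\quad\Longrightarrow\quad M_n\to\nu_w\text{ in law}. \tag{3.1}$$
In particular $w\mapsto\nu_w$ is measurable, and mixtures of the $\nu_w$ are fixed points.

Conversely, $\mathcal M$ is a standard Borel space, so every fixed point is a mixture of ergodic ones. By Proposition 3.1 and (3.1), every ergodic fixed point is one of the $\nu_w$. ∎

*Proof of Theorem 1.1.* If $\theta$ is a fixed point at level $h$, the law of $m_\theta-h$ is a mixture of the $\nu_w$. Under $\nu_w$ we have $M-m_{\theta_M}=\operatorname{Re}w$. So only slopes $w=-h+i\pi\rho$ with $\rho\ge0$ can occur.

Apply this to $\mathrm{Sine}_\beta$ with intensity $\rho>0$, which is a fixed point by [NV21]. Its number of points in $[0,L]$, divided by $L$, tends to $\rho$ in probability [KVV12]. So it corresponds to the single slope $-h+i\pi\rho$. This identifies every measure that can occur in the mixture. The converse is the invariance proved in [NV21]. ∎

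### 3.3. Backward characteristics

A characteristic followed backwards is not adapted to the noise. We therefore control the noise at all the points it could visit.

**Lemma 3.3.** *Fix $\vartheta\in(0,1)$. Consider any chain indexed by $-T\le n\le0$, where $T\le\infty$. For $y$ large, depending only on $\vartheta$ and the law of $\gamma$, the following holds outside an event of probability at most $1/y$. If $v=M_0(iy)$ satisfies*
$$\operatorname{Im}v\ge\vartheta|v|\qquad\text{and}\qquad|v|\ge y^{-3/4}, \tag{3.2}$$
*then the recursion $\zeta_0=iy$, $v_n=M_{-n}(\zeta_n)$, $\zeta_{n+1}=\zeta_n-1/v_n$ is well defined up to time $T$, and*
$$\sum_{n<T}|v_{n+1}-v_n|\le y^{-0.1}|v|.$$

*Proof.* Consider the event that
$$|N_{-n}(\zeta)|+\operatorname{Im}\zeta\,|N_{-n}'(\zeta)|\le(y+n)^{0.01}\big(\operatorname{Im}M_{-n}(\zeta)/\operatorname{Im}\zeta\big)^{1/2} \tag{3.3}$$
for all $1\le n\le T$ and all $\zeta$ with $\operatorname{Im}\zeta\ge y$ and $|\zeta|\le(y+n)^2$. For each $n$, this region is covered by $O((y+n)^4)$ unit discs. By (2.1), (2.3) and a union bound, the event has probability $1-O(y^{-\infty})$.

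On this event, assume inductively that $|v_m-v|\le\vartheta|v|/4$ for $m\le n$. Constants now depend on $\vartheta$. We have $|\zeta_n|\le y+2ny^{3/4}\le(y+n)^2$ and $\operatorname{Im}\zeta_n\ge y+n/(C|v|)$. Hence
$$k_n:=|v|\operatorname{Im}\zeta_n\ge(y^{1/4}+n)/C\ge(y+n)^{1/4}/C.$$
Put $\tilde v=M_{-n-1}(\zeta_n)$. By (2.6), $|\tilde v-v_n|\le|v|/k_n$. By (3.3), the quantity $e$ of Lemma 2.1, for $M_{-n-1}$ at $\zeta_n$, is at most $C|v|k_n^{-0.46}$. That lemma gives
$$|v_n-M_{-n-1}(\zeta_n-1/\tilde v)|\le C|v|k_n^{-1.46}.$$
Replacing $\tilde v$ by $v_n$ in this formula costs at most $C|v|k_n^{-2}$, by (2.1). Thus $|v_{n+1}-v_n|\le C|v|k_n^{-1.46}$. These bounds sum to at most $C|v|y^{-0.115}$, which closes the induction. ∎

### 3.4. Proof of Proposition 3.1

Let $(M_n)_{n\in\mathbb Z}$ be the stationary ergodic chain with marginal $\nu$.

**Step 1: there are infinitely many particles.** The number of particles cannot increase, so it is almost surely a deterministic constant. It is not zero, since constant functions are absorbing and $\nu$ is not the Dirac mass at one of them.

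Suppose that it is finite. Then $b=M_n(\infty)$ is conserved. We have $b\ne0$, since otherwise one particle is lost at each step. Expanding $S_n$ at infinity shows that the sum of the positions changes by $\sum_j\gamma_j/b$ at each step. This sum is then a strictly monotone stationary sequence, which is impossible. Consequently
$$K:=y\operatorname{Im}M_0(iy)=\sum_j\frac{y^2}{\lambda_j^2+y^2}\longrightarrow\infty\quad\text{a.s. as }y\to\infty.$$

**Step 2: the modulus of $M_0(iy)$.** The variable $M_0(z)-M_1(z)=S_0'(z)/S_0(z)$ is bounded by $1/\operatorname{Im}z$. Its ergodic averages $(M_0(z)-M_n(z))/n$ tend to zero in probability, so it has mean zero. Integrating from $i$ to $iy$, we find that $X=\log|S_0(iy)/S_0(i)|$ satisfies
$$\mathbb EX=0,\qquad|X|\le\log y.$$
It follows that $\mathbb P(X\ge-\frac12\log y)\ge\frac13$. Since $K\to\infty$, (2.3) shows that $|S_0(iy)|\le2|M_0(iy)|$ with probability tending to one. As $S_0(i)\ne0$, we get, for large $y$,
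$$\mathbb P\big(|M_0(iy)|\ge y^{-3/4}\big)\ge1/4. \tag{3.4}$$

**Step 3: the argument of $M_0(iy)$.** We claim that, for some $\vartheta>0$,
$$\mathbb P\big(\operatorname{Im}M_0(iy)<\vartheta|M_0(iy)|\big)\longrightarrow0. \tag{3.5}$$
Let $J_n(a)$ be the average of $\xi_n=\mathbf 1_{\{S_n<0\}}$ over $[-a,a]$. It is a function of $(M_n,M_{n+1})$. Fix $a$ such that $(-a,a)$ contains a particle with positive probability. Since $S_0$ changes sign at a particle, the mean current $J=\mathbb EJ_0(a)$ lies in $(0,1)$.

Let $v=M_0(iy)$, and suppose that $\operatorname{Im}v<\vartheta|v|$, where $\vartheta\le0.1$. In this step, constants do not depend on $\vartheta$. Put $T=\lfloor K/(6\vartheta)\rfloor$. Let $\tau$ be the first $n\ge0$ at which $|M_n(iy)-v|$ or $|N_n(iy)|$ exceeds $\frac12\operatorname{Im}v$.

For $n<\tau$ we have $|S_n(iy)-v|\le\operatorname{Im}v$. So $\operatorname{Im}S_n(iy)\le3\vartheta|S_n(iy)|$, and $\operatorname{Re}S_n(iy)$ has the sign of $\operatorname{Re}v$. By (2.6),
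$$|M_{n+1}(iy)-M_n(iy)|\le3\vartheta\operatorname{Im}v/K.$$
Hence $\tau\le T$ can only occur through the noise. By (2.3) with $r=4$, its conditional probability given $M_0$ is at most $C(T+1)/K^2$, which tends to zero.

Suppose then that $\tau>T$, and first that $\operatorname{Re}v>0$. Since $p_{iy}\ge1/(2y)$ on $[-y,y]$, (2.4) gives
$$J_n(y)\le\arg S_n(iy)\le C\vartheta\qquad(n<T).$$
At times $n=0$ and $n=T$, the interval $[-y,y]$ holds at most $2y\operatorname{Im}M_n(iy)\le3K$ particles. Sum (2.5) over $n<T$, and average one endpoint over $[-a,a]$ and the other over $[-y,y]$. This gives
$$\frac1T\sum_{n<T}J_n(a)\le\frac1T\sum_{n<T}J_n(y)+\frac{3K}T\le C\vartheta.$$
If $\operatorname{Re}v<0$, the same bound holds for $1-J_n(a)$.

Now $T\to\infty$, so the ergodic theorem says that the left side tends to $J$. Choosing $\vartheta$ with $C\vartheta<\min(J,1-J)$ proves (3.5).

**Step 4: conclusion.** By (3.4), (3.5) and Lemma 3.3 with $T=\infty$, there is an event of positive probability on which $v_n$ converges to some $V\in\mathbb H$. On this event $\zeta_n=-n/V+o(n)$, so (2.1) gives $M_{-n}(-n/V)\to V$.

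Let $w\in\mathbb H$ be a point in the support of the law of $V$ on this event, and set
$$\ell=\limsup_{n\to\infty}|M_{-n}(-n/w)-w|.$$
By (2.1), $\ell$ is invariant under the time shift, so it is almost surely constant. For small $\delta$, (2.1) also gives $\ell\le C\delta$ when $|V-w|<\delta$, and this has positive probability. Thus $\ell=0$. By stationarity, $M_0(-n/w)\to w$ in probability, and (2.2) finishes the proof. ∎

## 4. Uniqueness for a given slope

We now prove Proposition 3.2. The slope $w\in\mathbb H$ is fixed throughout.

### 4.1. Rigidity

**Lemma 4.1.** *For a $w$-flat chain, $\mathbb P(|M_n(z)-w|>y^{-0.95})=O(y^{-\infty})$, uniformly in $n$ and $\operatorname{Re}z$.*

*Proof.* By shifting time, it suffices to treat $M_0(z_0)$. Follow the characteristic $z_n=z_0+n/w$ for $n\le0$. By flatness and (2.3), outside an event of probability $O(y_0^{-\infty})$, the estimate (2.7) holds for all $n<0$. In particular $M_n(z_n)\to w$ as $n\to-\infty$. Evaluating the functions on the right at $z_{n+1}$, we have
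$$M_{n+1}(z_{n+1})-M_n(z_n)=\frac{M_n'}w-\frac{S_n'}{S_n}+O(y_n^{-2})=-\frac{N_n'}w+O(y_n^{-1.96}).$$
The errors sum to $O(y_0^{-0.96})$. The variables $N_n'(z_{n+1})\mathbf 1_{\{\Delta(M_n,z_n)\le1\}}$ are martingale differences, with $L^r$ norms $O(y_n^{-3/2})$ by (2.3). By Burkholder's inequality, their sum has $L^r$ norm $O(1/y_0)$ for every $r$. ∎

Say that $M$ is *$T$-rigid* if its particles can be listed in non-decreasing order so that
$$|\lambda_j-j/\rho|\le C_0(T+|j|)^{0.1}\quad(j\in\mathbb Z),\qquad M(z)=\operatorname{Re}w+\lim_{R\to\infty}\sum_{|j|\le R}\frac1{\lambda_j-z}. \tag{4.1}$$
The constant $C_0=C_0(w)$ is provided by the next lemma.

For the lattice $\lambda_j=j/\rho$, the sum in (4.1) equals $-\pi\rho\cot(\pi\rho z)$. Comparing term by term, we see that the first condition in (4.1), with any constant, implies for large $T$ that
$$\lim_{R\to\infty}\sum_{|j|\le R}\frac1{\lambda_j-z}=i\pi\rho+O(y^{-0.9})\qquad\text{when }T+|z|\le Cy. \tag{4.2}$$

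**Lemma 4.2.** *For a $w$-flat chain, $M_n$ is $T$-rigid with probability tending to one as $T\to\infty$, uniformly in $n$.*

*Proof.* Write $M=M_n$. With probability tending to one,
$$|M(z)-w|\le y^{-0.9}\qquad\text{whenever }y\ge(T+|\operatorname{Re}z|)^{0.1}. \tag{4.3}$$
This follows from Lemma 4.1, (2.1) and a union bound over Gaussian integers, of which $O(y^{10})$ are needed at height $y$.

Let $a<a'$ be real points which are not particles. Put $L=T+|a|+|a'|$ and $\eta=L^{0.1}$. Let $\Gamma$ be the polygonal path through $a$, $a+iL$, $a'+iL$, $a'$. Integrating term by term gives
$$\pi\theta_M((a,a'))-\pi\rho(a'-a)=\operatorname{Im}\int_\Gamma(M-w)\,dz.$$
By (4.3), the part of $\Gamma$ above height $\eta$ contributes $O(L^{0.1})$. For the part below, put $x_j=\lambda_j-a$. Then
$$\int_0^\eta\operatorname{Re}\big(M(a+it)-M(a+i\eta)\big)\,dt=\sum_j\Big(\arctan\frac\eta{x_j}-\frac{\eta x_j}{x_j^2+\eta^2}\Big).$$
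Each term is $O(\eta^2/(x_j^2+\eta^2))$, so the sum is $O(\eta\operatorname{Im}M(a+i\eta))=O(\eta)$. The same holds at $a'$. We conclude that
$$\theta_M((a,a'))=\rho(a'-a)+O(L^{0.1}).$$
This gives the first condition in (4.1), with $\lambda_0$ the first non-negative particle. The difference between $M$ and the sum in (4.1) is a real constant. By (4.2) and (4.3), it equals $\operatorname{Re}w$. ∎

### 4.2. The phase

Write $M=-f'/f$ with $f$ real entire. The function $f$ is unique up to a real factor, so the *phase*
$$\Phi(M,z)=\arg f(z)\in\mathbb R/\pi\mathbb Z$$
is well defined. One step of the chain replaces $f$ by $fS$. The next lemma is the only place where $\sigma>0$ is used.

**Lemma 4.3.** *For a $w$-flat chain, the law of $\Phi(M_n,z)$ tends to the uniform law as $y\to\infty$, uniformly in $n$ and $\operatorname{Re}z$.*

*Proof.* Again it suffices to treat time $0$. Let $\Phi_n=\Phi(M_n,z_n)$ along the characteristic $z_n=z_0+n/w$, $n\le0$. Write $z=z_{n+1}$ and $N=N_n(z)$. Outside an event of probability $O(y^{-\infty})$, we have (2.7), $|N|\le y^{-0.49}$ and $|M_n(z)-w|\le y^{-0.95}$. Then, modulo $\pi$,
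$$\Phi_{n+1}-\Phi_n=\arg S_n(z)-\operatorname{Im}\int_{z_n}^zM_n=\arg w+\operatorname{Im}\Big(\frac Nw-\frac{N^2}{2w^2}\Big)+O(y^{-1.4}).$$
Note that the terms linear in $M_n(z)-w$ have cancelled.

Condition on $\mathcal F_n$, on the event where the above bounds on $M_n$ hold. Then $N$ is centred, all its $L^r$ norms are $O(y^{-1/2})$, and
$$\mathbb EN^2=\sigma^2M_n'(z)=O(y^{-1.48}),\qquad\mathbb E|N|^2=\sigma^2\operatorname{Im}M_n(z)/y.$$
So $\mathbb E(\operatorname{Im}(N/w))^2=\sigma^2c/(2y)+O(y^{-1.48})$. Fix an integer $k\ne0$, and let $\chi_n=\mathbb Ee^{2ik\Phi_n}$. A second order expansion of the exponential gives, for $y_0$ large,
$$|\chi_{n+1}|\le\big(1-k^2\sigma^2c/y_{n+1}\big)|\chi_n|+C_k\,y_{n+1}^{-1.4}.$$
Since $\sum_{n\le0}1/y_n=\infty$, iterating from $n=-\infty$ yields $|\chi_0|\le C_k'\,y_0^{-0.4}$. ∎

### 4.3. Proof of Proposition 3.2 given a coupling lemma

For an integer $T$, we now use the characteristic
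$$z_n=iT^{0.05}-(T-n)/w,\qquad0\le n\le T.$$
Thus $y_0\asymp|z_0|\asymp T$ and $y_T=T^{0.05}$. A *test function* is a bounded Lipschitz function of finitely many values $M(\zeta)$, $\zeta\in\mathbb H$.

**Lemma 4.4.** *For each $T$, let $M_0$ and $\widetilde M_0$ be deterministic $T$-rigid states whose phases at $z_0$ differ by $o(1)$ as $T\to\infty$. Then $\mathbb EF(M_T)-\mathbb EF(\widetilde M_T)\to0$ for every test function $F$.*

*Proof of Proposition 3.2.* Take two $w$-flat chains. By Lemma 4.3, their states at time $-T$ can be coupled so that the difference of their phases at $z_0$ tends to zero in probability. By Lemma 4.2, both states are $T$-rigid with probability tending to one. Lemma 4.4 holds for arbitrary sequences of states, so it applies conditionally on this pair. Hence the two laws at time $0$ agree on all test functions, and they are equal.

By Lemma 4.2, $M_0$ is almost surely $T$-rigid for arbitrarily large values of $T$. Together with (4.2), this gives the remaining assertions. ∎

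### 4.4. Proof of Lemma 4.4

**Step 1: matching the labels.** With arguments in $(-\pi,0)$, set
$$\Psi=\sum_j\big(\arg(\tilde\lambda_j-z_0)-\arg(\lambda_j-z_0)\big).$$
We have $\partial_\lambda\arg(\lambda-z)=p_z(\lambda)$. So the sum converges absolutely, and $\Psi=O(T^{0.1})$ by (4.1).

Modulo $\pi$, $\Psi$ is the difference of the two phases. Indeed, as functions of $z_0$, these two quantities have the same gradient by (4.1). Both vanish modulo $\pi$ at real points which are not particles.

Shifting the labels of $\tilde\lambda$ by $k$ adds $k\pi$ to $\Psi$. A shift by $O(T^{0.1})$ therefore makes $\Psi=o(1)$, and preserves (4.1) with a larger constant. Next, translate $\tilde\lambda$ by $s\in[-1,1]$. Then $\partial_s\Psi=\operatorname{Im}\widetilde M_0(z_0-s)$, which tends to $\pi\rho$ by (4.2). So some $s=o(1)$ makes $\Psi=0$.

This translation replaces $\widetilde M_T$ by $\widetilde M_T(\cdot-s)$. Since $\widetilde M_T$ is tight by Lemma 2.5, $\mathbb EF(\widetilde M_T)$ changes by $o(1)$. We may thus assume that $\Psi=0$.

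**Step 2: interpolation.** For $\alpha\in[0,1]$, let $u_j=\tilde\lambda_j-\lambda_j$ and $\lambda_j^\alpha=\lambda_j+\alpha u_j$. Define $M_0^\alpha$ from $\lambda^\alpha$ by the formula in (4.1), and put
$$Q_0=\sum_jp_{z_0}(\lambda_j^\alpha)u_j^2,\qquad A_0=\sum_jp_{z_0}(\lambda_j^\alpha)u_j.$$
We have $\int_0^1A_0\,d\alpha=\Psi=0$. Since $|p_z'|\le p_z/y$, we also have $|\partial_\alpha A_0|\le Q_0/y_0$. With (4.1) and (4.2), this gives, uniformly in $\alpha$,
$$Q_0\le CT^{0.2},\qquad|A_0|\le CT^{-0.8},\qquad\Delta(M_0^\alpha,z_0)\le CT^{-0.9}. \tag{4.4}$$

Now keep only the particles with $|j|\le R$, and perturb both sequences slightly to make them strictly increasing. For fixed $T$, let $R\to\infty$ and let the perturbation tend to zero. The bounds (4.4) persist. By Lemma 2.2, the laws at time $T$ for $\alpha=0$ and $\alpha=1$ converge to the original ones. It therefore suffices to treat these finite systems, with bounds that are uniform in large $R$.

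Run all the chains $M^\alpha$ with the same weights, attached to the particles by rank. The number of particles at a given time does not depend on $\alpha$. The particles stay distinct and are smooth in $\alpha$. We drop $\alpha$ from the notation. At time $n$, write $u_j=\partial_\alpha\lambda_j$ and
$$Q_n=\sum_jp_{z_n}(\lambda_j)u_j^2,\qquad A_n=\sum_jp_{z_n}(\lambda_j)u_j.$$

**Step 3: a Poincaré inequality.** Consider one step, with $S(z)=\operatorname{Re}w+\sum_j\gamma_j/(\lambda_j-z)$. Let $\mu_k$ be the zeros of $S$, and let $a_k=1/S'(\mu_k)$. Differentiating $S(\mu_k)=0$ gives the new velocities
$$u_k^+=\sum_j\Pi_{kj}u_j,\qquad\Pi_{kj}=\frac{\partial\mu_k}{\partial\lambda_j}=\frac{a_k\gamma_j}{(\lambda_j-\mu_k)^2},\qquad\sum_j\Pi_{kj}=1.$$
The function $S$ equals $\prod_k(\mu_k-z)/\prod_j(\lambda_j-z)$ times a factor which does not depend on the positions. Differentiate $\log S$ in $\lambda_j$ and take imaginary parts:
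$$q_j:=\sum_kp_z(\mu_k)\Pi_{kj}=p_z(\lambda_j)-\gamma_j\operatorname{Im}\frac1{(\lambda_j-z)^2S(z)}. \tag{4.5}$$
Since $\Pi$ is stochastic,
$$\sum_kp_z(\mu_k)(u_k^+)^2=\sum_jq_ju_j^2-D,\qquad D=\sum_{k,j}p_z(\mu_k)\Pi_{kj}(u_j-u_k^+)^2. \tag{4.6}$$

Computing the area of the triangle with vertices $\lambda,\mu,z$ gives $y|\lambda-\mu|\le|\lambda-z||\mu-z|$. Equivalently, $(\lambda-\mu)^{-2}\ge p_z(\lambda)p_z(\mu)$. Put $\hat p_j=p_z(\lambda_j)$, and note that $\sum_j\gamma_j\hat p_j=\operatorname{Im}S(z)$. Minimizing over each $u_k^+$, we obtain
$$D\ge\Big(\sum_ka_kp_z(\mu_k)^2\Big)\Big(\sum_j\gamma_j\hat p_ju_j^2-\frac{(\sum_j\gamma_j\hat p_ju_j)^2}{\operatorname{Im}S(z)}\Big). \tag{4.7}$$
The first factor can be computed exactly. The function $G=-1/S$ is the sum of a real affine function and $\sum_ka_k/(\mu_k-z)$. Moreover $2p_z(\mu)^2=p_z(\mu)/y-\operatorname{Re}(\mu-z)^{-2}$. The affine part cancels, and
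$$2\sum_ka_kp_z(\mu_k)^2=\frac{\operatorname{Im}G(z)}y-\operatorname{Re}G'(z). \tag{4.8}$$

**Step 4: decay along the characteristic.** Apply Step 3 at time $n$ with $z=z_{n+1}$. Put
$$p_j=p_{z_n}(\lambda_j),\qquad d_j=\operatorname{Im}\frac1{w(\lambda_j-z)^2}=O(p_j/y).$$
Since $z_n=z-1/w$, Taylor's formula gives $p_j=\hat p_j-d_j+O(p_j/y^2)$.

By (4.4) and Lemma 2.3, we have $\sum_jp_j\le C$ on $\mathcal G_n$, and (2.7) holds on $\mathcal G_{n+1}$. On $\mathcal G_{n+1}$, the right side of (4.8) is thus $c/y+O(y^{-1.48})$, and (4.5) becomes
$$q_j=p_j-(\gamma_j-1)d_j+O\big((1+\gamma_j)p_jy^{-1.48}\big). \tag{4.9}$$
By (4.6) and (4.7), $Q_{n+1}\le Q_n+X$ on $\mathcal G_{n+1}$, where
$$X=-\sum_j(\gamma_j-1)d_ju_j^2-\frac c{2y}\sum_j\gamma_jp_ju_j^2+\frac Cy\Big(\sum_j\gamma_j\hat p_ju_j\Big)^2+\frac C{y^{1.48}}\sum_j(1+\gamma_j)p_ju_j^2.$$

Condition on $\mathcal F_n$, on the event $\mathcal G_n$. The first sum in $X$ is centred. Since $\hat p_j\le1/y$ and $\hat p_j-p_j=O(p_j/y)$,
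$$\mathbb E\Big(\sum_j\gamma_j\hat p_ju_j\Big)^2=\Big(\sum_j\hat p_ju_j\Big)^2+\sigma^2\sum_j\hat p_j^2u_j^2\le2A_n^2+CQ_n/y.$$
Also $\|X\|_{L^2}\le CQ_n$. By Lemma 2.3 and Cauchy–Schwarz, $\mathcal G_{n+1}^c$ contributes at most $CQ_n/y^2$ to $\mathbb E|X|$.

Set $\mathsf q_n=\mathbb E[Q_n\mathbf 1_{\mathcal G_n}]$ and $\mathsf a_n^2=\mathbb E[A_n^2\mathbf 1_{\mathcal G_n}]$. We have shown that
$$\mathsf q_{n+1}\le\Big(1-\frac c{2y}+\frac C{y^{1.48}}\Big)\mathsf q_n+\frac Cy\,\mathsf a_n^2. \tag{4.10}$$
Next, $A_{n+1}-A_n=\sum_j(q_j-p_j)u_j$. In (4.9), the centred term contributes a conditional variance $\sigma^2\sum_jd_j^2u_j^2\le CQ_n/y^3$. The error term is bounded by Cauchy–Schwarz. Therefore
$$\mathsf a_{n+1}\le\mathsf a_n+Cy^{-1.48}\sqrt{\mathsf q_n}. \tag{4.11}$$

We prove by induction that $\mathsf q_n\le By_n^{0.4}$, where $B=C_1T^{-0.2}$. By (4.4), this holds at $n=0$ for a suitable $C_1\ge1$. If it holds up to time $n$, then (4.4) and (4.11) give $\mathsf a_n\le C\sqrt B\,y_n^{-0.28}$. Inserting this in (4.10), we get
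$$\mathsf q_{n+1}\le By_n^{0.4}\Big(1-\frac c{2y}+\frac C{y^{1.48}}\Big)\le By_{n+1}^{0.4}.$$
The last inequality holds for large $T$, because $(y_{n+1}/y_n)^{0.4}=1-0.4c/y+O(y^{-2})$ and $y\ge T^{0.05}$. In particular,
$$\mathsf q_T\le CT^{-0.18}. \tag{4.12}$$

**Step 5: integrating over $\alpha$.** Fix $\zeta\in\mathbb H$. For $t\ge1$ we have $|\lambda-\zeta|^{-2}\le C_\zeta\,t\,p_{it}(\lambda)$. So, at time $T$,
$$|\partial_\alpha M_T(\zeta)|\le\sum_j\frac{|u_j|}{|\lambda_j-\zeta|^2}\le C_\zeta\,t\Big(\operatorname{Im}M_T(it)\sum_jp_{it}(\lambda_j)u_j^2\Big)^{1/2}. \tag{4.13}$$
Taking $t=T^{0.05}$ and using (4.12), we find
$$\mathbb E\big[|\partial_\alpha M_T(\zeta)|\mathbf 1_{\mathcal G_T}\big]\le C_\zeta T^{-0.04}. \tag{4.14}$$

The event $\mathcal G_T$ depends on $\alpha$, so we also need a crude bound on its complement. Number the ranks from $-R$ upwards, and let $\gamma_{m,j}$ be the weight of rank $j$ at time $m$. Define
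$$\Omega_n=\Big\{\sum_{|j|\le T}\gamma_{m,j}\ge T\text{ for all }0\le m<n\Big\}.$$
These events do not depend on $\alpha$, and a fourth moment bound gives $\mathbb P(\Omega_T^c)\le C/T$.

Let $L=3T/\rho$. By interlacing, up to time $T$ the particles of rank $|j|\le T$ stay between the initial particles of ranks $-2T$ and $2T$. So they stay in $[-L,L]$. On $\Omega_{n+1}$ we therefore have $\operatorname{Im}S_n(iL)\ge T/(2L)=\rho/6$. Then (4.5) at $z=iL$ gives
$$q_j\le p_{iL}(\lambda_j)(1+C\gamma_j/T).$$
Let $Q_n^*=\sum_jp_{iL}(\lambda_j)u_j^2$ at time $n$. By (4.6),
$$\mathbb E[Q_T^*\mathbf 1_{\Omega_T}]\le(1+C/T)^TQ_0^*\le CT^{0.2}.$$
By (2.6), $\operatorname{Im}M_T(iL)\le\operatorname{Im}M_0(iL)+T/L\le C$. So (4.13) with $t=L$ gives
$$\mathbb E\big[|\partial_\alpha M_T(\zeta)|^2\mathbf 1_{\Omega_T}\big]\le C_\zeta T^{2.2}.$$
Since $\mathbb P(\mathcal G_T^c)=O(T^{-\infty})$, Cauchy–Schwarz shows that $\Omega_T\setminus\mathcal G_T$ contributes $O(T^{-\infty})$ to $\mathbb E|\partial_\alpha M_T(\zeta)|$. Adding (4.14) and integrating over $\alpha$, we obtain
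$$\mathbb E\big[|M_T^1(\zeta)-M_T^0(\zeta)|\mathbf 1_{\Omega_T}\big]\le C_\zeta T^{-0.04},$$
uniformly in large $R$. As $\mathbb P(\Omega_T)\to1$, this proves the lemma. ∎

## 5. Basins of attraction

*Proof of Theorem 1.3.* One implication is (3.1). For the other, suppose that $M_T\to\nu_w$ in law, and fix a small $\delta>0$. By Theorem 1.2, we can fix $y$ so large that $\nu_w(|M(iy)-w|<\delta)>1-\delta$. For large $T$, we then have $|M_T(iy)-w|<\delta$ with probability at least $1-\delta$.

Apply Lemma 3.3 backwards from time $T$, with $\vartheta=\operatorname{Im}w/(2|w|)$. We may take $y$ large enough that, with probability at least $1-2\delta$, all the values $v_n$ lie within $2\delta$ of $w$. On this event,
$$|\zeta_T+T/w|\le y+C\delta T,\qquad|M_0(\zeta_T)-w|\le2\delta.$$
By (2.1), $|M_0(-T/w)-w|\le C\delta$ when $T$ is large. Since $\delta$ is arbitrary, $M_0(-T/w)\to w$ in probability. We conclude by (2.2). ∎

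For instance, start the $\beta$-bead chain at level $h$ from any $\theta\in\mathcal L$ with $m_\theta(iy)\to i\pi\rho$, where $\rho>0$. It converges to $\mathrm{Sine}_\beta$ of intensity $\rho$. No rate is required in the hypothesis, and no averaging in space or time is needed in the conclusion.

## 6. Concluding remarks and questions

### 6.1. Fixed points modulo translations

Section 3.4 uses the fact that the mean current through a fixed location lies strictly between $0$ and $1$. In a moving frame the current may vanish. So we have not settled the analogue of the Ruzmaikina–Aizenman problem [RA05].

**Question 1.** Which laws are preserved by the bead chain up to a random translation?

### 6.2. Other weights

For Gamma weights, the law of the particles under $\nu_w$ does not depend on $\operatorname{Re}w$. For other weights we have no explicit description of $\nu_w$.

**Question 2.** Are Gamma weights the only ones with this property? Does $\nu_w$ determine the law of $\gamma$?

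Our estimates use high moments of the weights. If the variance is infinite, one should expect the rigidity of Section 4.1 to hold with a different exponent.

**Question 3.** Does Theorem 1.2 hold for all non-constant positive weights of finite mean?
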